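\documentclass{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newcommand{\Ps}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Li}{\mathbb{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ra}{\rightarrow}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Ass}[Lem]{Assumption}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Rem}[Lem]{Remark}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\res}{res}

\begin{document}
\title{Extremal elliptic surfaces and infinitesimal Torelli: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kloosterman's theorem that an elliptic surface over $\Ps^1$ with $p_g>1$ and no multiple fibers fails infinitesimal Torelli exactly when it is extremal with constant $j$-invariant. The proof uses neither Koszul cohomology, nor the direct image of $\Omega^1$, nor any classification of fibers or surfaces, and it determines the kernel of the infinitesimal period map.

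We also derive the description of extremal surfaces with non-constant $j$-invariant from a single identity.
\end{abstract}
\subjclass{14J27 (Primary); 14C34, 14D07 (Secondary)}
\keywords{Elliptic surfaces, Infinitesimal Torelli}
\maketitle

\section{Introduction}\label{Intro}
A complex elliptic surface is called extremal if its Picard number is $h^{1,1}$ and its Jacobian fibration has finite Mordell-Weil group. Kloosterman \cite[Theorem 1.1]{Ext} found that this property governs the infinitesimal Torelli problem over $\Ps^1$. Our aim is to give a simpler proof of his theorem, to which we add the dimension of the kernel.

\begin{Thm}\label{torthm} Suppose that the elliptic surface $\pi:X\ra\Ps^1$ has no multiple fibers and that $p_g(X)>1$. Infinitesimal Torelli fails for $X$ if and only if $\pi$ is extremal and has constant $j$-invariant. In that case the kernel of the infinitesimal period map has dimension $p_g(X)-1$.
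\end{Thm}

The case of non-constant $j$-invariant goes back to Ki\u\i\ \cite{Kii}, and Sait\=o \cite{Sai} treated constant $j\neq 0,1728$. In \cite{Ext} the positive half of the theorem is deduced from the Koszul-theoretic criterion of Ki\u\i\ and Lieberman, Peters and Wilsker \cite{LPW}, together with Sait\=o's computation of $\pi_*\Omega^1_X$. The negative half is proved by classifying the extremal surfaces with constant $j$-invariant and observing that they move in families with constant periods. A second proof \cite{Rev}, which also applies to base curves of higher genus, combines Sait\=o's computation with Green's criterion and Green's duality theorem for Koszul cohomology \cite{Gre}. Recently the failure of infinitesimal Torelli for the classified Jacobian surfaces was reproved from their structure as quotients of products of curves \cite{Sup}.

We use none of these results. Let $F$ be a smooth fiber. The proof has three steps.
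\begin{itemize}
\item If $\pi$ is extremal with constant $j$-invariant, then $H^1(\Omega^1_X)$ cannot surject onto $H^1(\Omega^1_X|_F)$, because vertical curves restrict to zero. By Serre duality $H^0(\Omega^1_X(F))\neq 0$.
\item Conversely, a non-zero section of $\Omega^1_X(F)$ lifts a vector field $f(t)\,\partial/\partial t$ with $\deg f\leq p_g+2$. Its flow makes $j$ constant. Its zeros bound the number of singular fibers, and this forces $\pi$ to be extremal.
\item One exact sequence on $\Ps^1$ identifies the kernel of the infinitesimal period map with the sum of $p_g-1$ copies of $H^0(\Omega^1_X(F))$.
\end{itemize}
The relevance of $H^0(\Omega^1_X(F))$ is not new. Its vanishing is the sufficient condition of \cite{Kii,LPW}, and \cite[Lemma 4.2]{Ext} obtains its dimension from \cite{Sai}. Our third step is an elementary and exact form, for the base $\Ps^1$, of the arguments of \cite{Kii,LPW,Gre}. That a transverse vector field forces isotriviality is a standard idea from the theory of turbulent foliations \cite[\S 7]{Bru}. We have not seen the first step elsewhere. It is what removes the need for a classification or for a local study of the singular fibers.

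The paper \cite{Ext} also characterizes the extremal surfaces with non-constant $j$-invariant. This is independent of Theorem~\ref{torthm}, but we include a short proof.

\begin{Thm}\label{mthm} Let $\pi:X\ra C$ be an elliptic surface with no multiple fibers whose $j$-invariant $j$ is non-constant. The following conditions are equivalent.
\begin{enumerate}
\item $\pi$ is extremal.
\item No fiber of $\pi$ has type $II,III,IV$ or $I_0^*$, the map $j$ is unramified outside $0,1728,\infty$, and its ramification indices are at most $3$ over $0$ and at most $2$ over $1728$.
\item No fiber of $\pi$ has type $II,III,IV$ or $I_0^*$, and a $*$-minimal twist $X'\ra C$ of $\Jac(\pi)$ has exactly $2p_g(X')+4-4g(C)$ singular fibers.
\end{enumerate}
\end{Thm}

The equivalence of (1) and (2) is originally due to Nori \cite{Nori}. Our proof rearranges the Hurwitz count of \cite[\S 6]{Ext} so that no minimization over twists is needed.

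Section~\ref{Prel} fixes notation and lists the textbook facts that we use. Section~\ref{cst} contains the first two steps above. Section~\ref{Tor} contains the third and completes the proof of Theorem~\ref{torthm}. Theorem~\ref{mthm} is proved in Section~\ref{singfib}.

\section{Preliminaries and conventions}\label{Prel}
\begin{Ass} Elliptic surfaces $\pi:X\ra C$ are smooth, complex projective, relatively minimal and free of multiple fibers. They need not have a section.\end{Ass}

We write $\Jac(\pi)$ for the Jacobian fibration, $j:C\ra\Ps^1$ for the $j$-invariant and $s$ for the number of singular fibers. For $P\in C$, let $m_P$ be the number of irreducible components of $\pi^{-1}(P)$ and $e_P$ its topological Euler characteristic. Put
\[ \Li=(R^1\pi_*\cO_X)^{-1},\qquad d=\deg\Li,\qquad \rho_{tr}=2+\sum_P(m_P-1).\]
We use the following standard facts.
\begin{enumerate}
\item[(a)] $\Omega^2_X\cong\pi^*(\Omega^1_C\otimes\Li)$ and $d=\chi(\cO_X)$ \cite[V.12]{BHPV}.
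\item[(b)] $e(X)=\sum_P e_P$ \cite[III.11.4]{BHPV}.
\item[(c)] An ample class and the classes of the components of the fibers span a subspace $N\subset H^1(X,\Omega^1_X)$ of dimension $\rho_{tr}$ (Zariski's lemma, \cite[III.8.2]{BHPV}).
\item[(d)] If $d>0$, then $\rho(X)=\rho_{tr}+\rank MW(\Jac(\pi))$. This is the Shioda-Tate formula \cite[Corollary 5.3]{Sd}. It applies without a section because $\pi$ and $\Jac(\pi)$ have the same Picard number and fiber types \cite[V.3]{CD}.
\end{enumerate}

\begin{Def}\label{defext} The surface $\pi$ is \emph{extremal} if $\rho(X)=h^{1,1}(X)$ and $MW(\Jac(\pi))$ is finite.\end{Def}

See Remark~\ref{remdef} for the role of the Jacobian in this definition. Since $\rho\leq h^{1,1}$, facts (c) and (d) show that for $d>0$
\begin{equation}\label{ext}
\pi \text{ is extremal}\iff \rho_{tr}=h^{1,1}\iff N=H^1(X,\Omega^1_X).
\end{equation}

Let $\Theta_X$ be the tangent bundle. As on any surface, contraction is an isomorphism
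\begin{equation}\label{contr}
\Theta_X\otimes\Omega^2_X\cong\Omega^1_X.
\end{equation}

\begin{Ass} In Sections~\ref{cst} and~\ref{Tor} we take $C=\Ps^1$ and $p_g>1$, and we put $n=p_g-1$. We choose a coordinate $t$ on $\Ps^1$ such that $F=\pi^{-1}(\infty)$ is smooth.\end{Ass}

In this situation (a) gives $p_g=d-1$, and hence
\[ \Omega^2_X\cong\pi^*\cO_{\Ps^1}(n)\cong\cO_X(nF),\qquad h^0(\Omega^1_X)=h^1(\cO_X)=0.\]

\section{Constant $j$-invariant}\label{cst}
In this section we show that $H^0(X,\Omega^1_X(F))$ detects the extremal surfaces with constant $j$-invariant.

\begin{Lem}\label{exist} If $j$ is constant and $\pi$ is extremal, then $H^0(X,\Omega^1_X(F))\neq 0$.\end{Lem}

\begin{proof} Restriction to $F$ gives an exact sequence
\[ H^1(X,\Omega^1_X)\xrightarrow{\ \res\ } H^1(F,\Omega^1_X|_F)\longrightarrow H^2(X,\Omega^1_X(-F)).\]
By Serre duality and \eqref{contr}, the last space is dual to $H^0(X,\Omega^1_X(F))$. So it suffices to show that $\res$ is not surjective.

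All smooth fibers are isomorphic, so $\pi$ is a product over a small disc around $\infty$ \cite[I.10.1]{BHPV}. Hence $\Omega^1_X|_F\cong\cO_F^{\oplus 2}$, and the target of $\res$ has dimension $2$.

The class of a curve $D$ in $H^1(X,\Omega^1_X)$ restricts to zero in $H^1(X\setminus D,\Omega^1_X)$, because $\cO_X(D)$ is trivial on $X\setminus D$. Therefore $\res$ kills the class of every curve disjoint from $F$. It also kills the class of $F$, which is the class of any other fiber. By \eqref{ext}, the image of $\res$ is then spanned by the image of one ample class, so it has dimension at most $1$.
\end{proof}

\begin{Lem}\label{conv} If $H^0(X,\Omega^1_X(F))\neq 0$, then $j$ is constant, $\pi$ is extremal and $h^0(\Omega^1_X(F))=1$.\end{Lem}

\begin{proof} Fix a $2$-form $\omega$ with divisor $nF$, and let $\eta$ be a non-zero section of $\Omega^1_X(F)$. Write
\begin{equation}\label{wedge} \eta\wedge dt=f\omega. \end{equation}
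The function $f$ is regular on $X\setminus F$ and has a pole of order at most $1+2+n=p_g+2$ along $F$. So it is a polynomial in $t$ of degree at most $p_g+2$.

\emph{The polynomial $f$ is non-zero.} Otherwise $\eta=h\,dt$ for a rational function $h$. This function is regular, hence constant, on each smooth fiber other than $F$. Thus $\eta=\pi^*\gamma$ for a rational $1$-form $\gamma$ on $\Ps^1$. A pole of $\gamma$ of order $k\geq1$ pulls back to a pole of order $m(k-1)+1\geq k$ along a fiber component of multiplicity $m$. Therefore $\gamma\in H^0(\Ps^1,\Omega^1_{\Ps^1}(\infty))=0$, a contradiction.

\emph{The $j$-invariant is constant.} The form $\omega$ has no zeros on $X\setminus F$, so there is a holomorphic vector field $v$ on $X\setminus F$ with $\iota_v\omega=-\eta$. Contracting the identity $\omega\wedge dt=0$ with $v$ gives $dt(v)=f$. So $v/f$ lifts $\partial/\partial t$ over the set where $f\neq0$. Since $\pi$ is proper, the flow of $v/f$ identifies each fiber over this set with all nearby fibers.

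\emph{The surface is extremal.} Each singular fiber contains a point at which $dt$ vanishes. By \eqref{wedge}, $f$ vanishes there as well. Hence
\[ s\leq\deg f\leq p_g+2.\]
A fiber has Betti numbers $b_0=1$ and $b_2=m_P$, so $e_P\leq m_P+1$. Summing over the singular fibers, and using (b) and $b_1(X)=0$, we get
\[ 2+2p_g+h^{1,1}=e(X)\leq\rho_{tr}-2+2s.\]
Thus $0\leq h^{1,1}-\rho_{tr}\leq 2(s-p_g-2)\leq 0$. So $\pi$ is extremal by \eqref{ext}, and $s=p_g+2$.

Finally, $f$ has degree at most $s$ and vanishes at the $s$ critical values of $\pi$, so it is determined up to a scalar. The linear map $\eta\mapsto f$ is injective, hence $h^0(\Omega^1_X(F))=1$.
\end{proof}

\section{Infinitesimal Torelli}\label{Tor}
Cup product and contraction define the infinitesimal period map
\[ \delta:H^1(X,\Theta_X)\ra\Hom(H^{2,0},H^{1,1})\oplus\Hom(H^{1,1},H^{0,2}),\]
and \emph{infinitesimal Torelli} is the statement that $\delta$ is injective. Under Serre duality the second component of $\delta(\xi)$ is, up to sign, the transpose of the first. So $\ker\delta$ consists of the classes that annihilate $H^0(X,\Omega^2_X)$.

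\begin{Prop}\label{kernel} There is an isomorphism $\ker\delta\cong H^0(X,\Omega^1_X(F))^{\oplus n}$.\end{Prop}

\begin{proof} Let $x,y$ be homogeneous coordinates on $\Ps^1$. Consider the sequence of vector bundles
\[ 0\ra\cO_{\Ps^1}(-n)\xrightarrow{\ \alpha\ }\cO_{\Ps^1}^{\oplus(n+1)}\xrightarrow{\ \beta\ }\cO_{\Ps^1}(1)^{\oplus n}\ra0,\]
where $\alpha=(x^n,x^{n-1}y,\dots,y^n)$ and $\beta(a_0,\dots,a_n)=(ya_{i-1}-xa_i)_{1\leq i\leq n}$. At every point the kernel of $\beta$ is the line spanned by $\alpha$, so the sequence is exact. The entries of $\alpha$ pull back to a basis $\omega_0,\dots,\omega_n$ of $H^0(X,\Omega^2_X)$.

Pull the sequence back to $X$ and tensor it with $\Omega^1_X$. By \eqref{contr} the result is an exact sequence
\[ 0\ra\Theta_X\ra(\Omega^1_X)^{\oplus(n+1)}\ra\Omega^1_X(F)^{\oplus n}\ra0\]
whose first map is $v\mapsto(\iota_v\omega_0,\dots,\iota_v\omega_n)$. Since $H^0(X,\Omega^1_X)=0$, we obtain an exact sequence
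\[ 0\ra H^0(X,\Omega^1_X(F))^{\oplus n}\ra H^1(X,\Theta_X)\ra H^1(X,\Omega^1_X)^{\oplus(n+1)}.\]
The last map sends $\xi$ to $(\xi\cdot\omega_0,\dots,\xi\cdot\omega_n)$, so its kernel is $\ker\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{torthm}] By Lemmas~\ref{exist} and~\ref{conv}, $h^0(\Omega^1_X(F))$ equals $1$ if $j$ is constant and $\pi$ is extremal, and $0$ otherwise. Now apply Proposition~\ref{kernel}, noting that $n=p_g-1\geq1$.
\end{proof}

\begin{Rem}\label{remdef} Definition~\ref{defext} is the notion of extremality used in the proofs of \cite{Ext}; see Corollary~2.13 and Theorem~3.3 there. The wording of \cite[Definition 2.2]{Ext} also admits every surface with $\rho=h^{1,1}$ and no section, but the theorem would be false under that reading.

Indeed, $y^2=x^3+(t^6-1)^3$ has $p_g=2$, $h^{1,1}=30$ and $\rho_{tr}=26$. It is the twist of $E:y^2=x^3+1$ by the curve $u^2=t^6-1$, whose Jacobian is isogenous to $E^2$. So its Mordell-Weil rank is $\rank\Hom(E^2,E)=4$, and $\rho=30$. A non-zero element of its Tate-Shafarevich group $(\Q/\Z)^4$ gives a surface with constant $j$-invariant, $\rho=h^{1,1}$, no multiple fibers and no section. This surface satisfies infinitesimal Torelli by Theorem~\ref{torthm}.
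\end{Rem}

\section{Configurations of singular fibers}\label{singfib}
In this section $C$ has arbitrary genus $g$ and $j$ is non-constant. Then $d>0$, and (a), (b) and Noether's formula give the usual relations \cite[III.4, IV.1]{Mi}
\[ \sum_Pe_P=12d,\qquad p_g=d+g-1,\qquad h^{1,1}=10d+2g.\]

Let $r_P$ be the ramification index of $j$ at $P$. Put $k_P=3,2,6$ if $j(P)=0,1728,\infty$ respectively, and $k_P=1$ otherwise. Theorem~\ref{mthm} refers to fiber types, so we now need Kodaira's table \cite[IV.3.1, IV.4.1]{Mi}, in the following form.
\begin{itemize}
\item If $j(P)=\infty$ and $r=r_P$, the fiber has type $I_r$ or $I_r^*$, with $(e_P,m_P)=(r,r)$ or $(r+6,r+5)$ respectively.
\item If $j(P)\neq\infty$, the fiber is smooth or has type $II,III,IV,I_0^*,IV^*,III^*,II^*$. In the singular cases $e_P=m_P+1=2,3,4,6,8,9,10$ respectively. In all cases $r_P/k_P-e_P/6\in\Z$.
\end{itemize}

Let $w(\pi)$ be the number of fibers of type $II,III,IV$ or $I_0^*$, and put
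\[ R(j)=\sum_{j(P)\neq\infty}\bigl(\lceil r_P/k_P\rceil-1\bigr).\]
Every term is non-negative, and $R(j)=0$ is exactly the condition on $j$ in Theorem~\ref{mthm}(2).

\begin{Prop}\label{defect} We have $h^{1,1}-\rho_{tr}=R(j)+w(\pi)$.\end{Prop}

\begin{proof} Since $(1-\frac13)+(1-\frac12)+(1-\frac16)=2$, the Hurwitz formula for $j$ can be written as $2g-2=\sum_P(r_P/k_P-1)$. Hence
\[ h^{1,1}-\rho_{tr}=10d+(2g-2)-\sum_P(m_P-1)=\sum_Pc_P,\qquad\text{where } c_P=\frac56e_P+\frac{r_P}{k_P}-m_P.\]
If $j(P)=\infty$, then $c_P=0$. For a smooth fiber, $c_P=r_P/k_P-1=\lceil r_P/k_P\rceil-1$. For the remaining fibers $c_P$ is the integer $r_P/k_P+(1-e_P/6)$. It equals $\lceil r_P/k_P\rceil$ if $e_P\leq6$, and $\lceil r_P/k_P\rceil-1$ if $e_P>6$.
\end{proof}

As in \cite[\S 5]{Ext}, a quadratic twist $\pi':X'\ra C$ of $\Jac(\pi)$ is called \emph{$*$-minimal} if it has no starred fibers apart from at most one $I_0^*$. One obtains such a twist by twisting at all starred fibers, and also at one smooth fiber if their number is odd.

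\begin{proof}[Proof of Theorem~\ref{mthm}] Conditions (1) and (2) are equivalent by \eqref{ext} and Proposition~\ref{defect}.

Let $\pi'$ be any $*$-minimal twist, and mark its invariants with a prime. The number $e'_P-(m'_P-1)$ equals $2$ for the $w(\pi')$ additive fibers and $1$ for the other singular fibers. So $\rho'_{tr}=2+12d'-s'-w(\pi')$. Since $\pi'$ has $j$-invariant $j$, Proposition~\ref{defect} for $\pi'$ becomes
\[ s'=2d'+2-2g+R(j)=2p_g(X')+4-4g+R(j).\]
Hence (2) and (3) are equivalent.
\end{proof}

\begin{Rem} We have stated (3) in the form of \cite[Corollary 5.6]{Ext}. Its first clause is left out in \cite[Theorem 1.2]{Ext}, but it is needed. A rational elliptic surface with fibers $I_0^*,IV,I_1,I_1$ is $*$-minimal and has $2p_g+4$ singular fibers, yet it is not extremal.
\end{Rem}

\end{document}
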